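\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}

\title{The strict Avoider-Enforcer Hamiltonicity game\\ has linear threshold biases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in the strict Avoider-Enforcer game on the edges of $K_n$, Enforcer can force Avoider to build an expander even when the bias is linear in $n$. It follows that the lower and upper threshold biases of the Hamiltonicity game and of the perfect matching game are all of order $n$. The best previous lower bound was $(1-o(1))n/\ln n$, which is the threshold under the monotone rules. The proof starts from the divisibility argument of Ferber, Krivelevich and Naor for the mis\`ere box game and extends it to boxes that change during play.
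\end{abstract}

\section{Introduction}

An Avoider-Enforcer game is given by a finite board $X$, a family $\cF\subseteq 2^X$ of \emph{target sets}, and two positive integers $p$ and $q$. The players take turns claiming free elements of $X$. Under the \emph{strict} rules Avoider takes exactly $p$ elements per move and Enforcer takes exactly $q$, except that a player who finds too few free elements takes all of them. Enforcer wins this $(p,q)$ game if, once the board is exhausted, Avoider owns a whole target set. Under the \emph{monotone} rules of Hefetz, Krivelevich, Stojakovi\'c and Szab\'o \cite{HKSS}, the numbers $p$ and $q$ are only lower bounds on the size of a move.

The winner of a strict $(1,q)$ game may change several times as $q$ grows. For this reason Hefetz, Krivelevich and Szab\'o \cite{HKS} attached two thresholds to it. The \emph{lower threshold bias} $f^-_\cF$ is the largest integer such that Enforcer wins for every $q\le f^-_\cF$. The \emph{upper threshold bias} $f^+_\cF$ is the largest $q$ for which he wins.

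Three basic games on $E(K_n)$ were studied in \cite{HKS}: the connectivity game, the perfect matching game $\cM_n$ (for even $n$) and the Hamiltonicity game $\cH_n$. For connectivity both thresholds were shown there to be $n/2+O(1)$, and Bednarska-Bzd\c{e}ga \cite{BB} later showed that the minimum degree one game has the same threshold. For the other two games, Krivelevich and Szab\'o \cite{KS} improved the bounds of \cite{HKS} by proving that Enforcer forces a Hamilton cycle whenever $q\le(1-o(1))n/\ln n$. Under the monotone rules this is asymptotically tight, because with a slightly larger $q$ Avoider can isolate a vertex \cite{HKSS}. The same value $n/\ln n$ is the threshold of the Maker-Breaker Hamiltonicity game \cite{CE,K}. Under the strict rules, to the best of our knowledge, the state of the art has remained
$$(1-o(1))\frac{n}{\ln n}\le f^-_\cF\le f^+_\cF=O(n)\qquad\text{for }\cF\in\{\cM_n,\cH_n\},$$
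where the upper bound merely counts Avoider's edges.

The standard tool for such lower bounds is the following criterion, applied with the roles of the players exchanged.

\begin{theorem}[\cite{HKS}]\label{thm:HKS}
If $\sum_{F\in\cF}(1+1/p)^{-|F|}<(1+1/p)^{-p}$, then Avoider wins the $(p,q)$ game $\cF$ for every $q\ge1$, whichever player moves last.
\end{theorem}

This criterion is valid under both sets of rules, so on its own it cannot pass $(1+o(1))n/\ln n$. An argument specific to the strict rules was found by Ferber, Krivelevich and Naor \cite{FKN} for games whose target sets are disjoint boxes. They showed that when $p+q$ has a large enough common divisor with the box size, a player can keep moving inside boxes that his opponent has already touched, so that it is the opponent who has to open new ones. In this paper we use their idea to close the logarithmic gap above.

Following \cite{DMMPS}, call a graph on $n\ge 3$ vertices a \emph{$C$-expander} if $|N(X)|\ge C|X|$ for every vertex set $X$ with $|X|<n/(2C)$, and every two disjoint sets of at least $n/(2C)$ vertices are joined by an edge. Our main result is the following.

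\begin{theorem}\label{thm:main}
For every integer $C\ge2$ there is $c>0$ such that the following holds for all sufficiently large $n$. If $p+q\le cn$, then in the strict $(p,q)$ game on $E(K_n)$ Enforcer, moving first or second, can force Avoider's graph to be a $C$-expander.
\end{theorem}

Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov proved that such graphs are Hamiltonian.

\begin{theorem}[\cite{DMMPS}]\label{thm:DMMPS}
For every sufficiently large $C$, every $C$-expander contains a Hamilton cycle.
\end{theorem}

Together, the two theorems determine the order of all four thresholds.

\begin{corollary}\label{cor:thresholds}
There is $c>0$ such that for all sufficiently large $n$ (even, in the case of $\cM_n$),
$$cn\le f^-_{\cH_n}\le f^+_{\cH_n}<n/2\qquad\text{and}\qquad cn\le f^-_{\cM_n}\le f^+_{\cM_n}\le n.$$
\end{corollary}

In both games, then, the strict thresholds exceed the monotone one by a factor of order $\ln n$. Enforcer can also force many Hamilton cycles.

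\begin{corollary}\label{cor:packing}
For every positive integer $t$ there is $c>0$ such that, if $n$ is sufficiently large and $p+q\le cn$, then Enforcer can force $t$ edge-disjoint Hamilton cycles in the strict $(p,q)$ game on $E(K_n)$.
\end{corollary}

The closest earlier result is that of Bednarska-Bzd\c{e}ga, Hefetz, Krivelevich and \L uczak \cite{BHKL}, who obtained expanders and Hamilton cycles at linear bias in Waiter-Client games. We share their plan of making most vertices expand and then repairing the rest. Waiter, however, decides where each round is played, whereas here Avoider does.

Let us describe the difficulty. Give every vertex a private box of edges whose size is a multiple of $p+q$. The argument of \cite{FKN} then forces large degrees, but Avoider may send the edges of many vertices into one small set. To stop him, Enforcer must remove a few edges from many boxes, and this destroys divisibility. Restoring it may cost about $q$ further edges per round. Shared among the $m$ surviving boxes, these costs add up to $q\sum 1/m$, the harmonic sum behind the bound $n/\ln n$.

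We avoid this sum by keeping the clique on the unfinished vertices in reserve. Whenever a vertex is finished, it returns one edge to each surviving box. This is enough to force a graph of large minimum degree, bounded maximum degree and logarithmic girth. A set that fails to expand in such a graph has a short description, and a potential function can protect all such sets at once. Short descriptions of connected sets in bounded degree graphs are familiar from Beck's algorithmic Local Lemma \cite{Beck91}; we need an online version. The potential is modeled on the proof of Theorem~\ref{thm:HKS}.

Subsection~\ref{sec:notation} fixes notation. Section~\ref{sec:aux} introduces two auxiliary games. Section~\ref{sec:small}, the core of the paper, deals with the expansion of small sets. We prove Theorem~\ref{thm:main} in Section~\ref{sec:large} and the corollaries in Section~\ref{sec:app}. Section~\ref{sec:conc} lists some open problems.

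\subsection{Notation}\label{sec:notation}

We write $V=V(K_n)$. For a graph $G$ on $V$ and $S\subseteq V$, let $N_G(S)$ be the set of vertices outside $S$ with a neighbor in $S$, and let $N_G[S]=S\cup N_G(S)$. The subscript is omitted for the graph that Avoider has been forced to build. An element is \emph{free} if neither player has claimed it. Asymptotic notation refers to $n\to\infty$ with all named constants fixed.

\section{Two auxiliary games}\label{sec:aux}

\subsection{The deletion game}

Let $k$ be a positive integer. The \emph{$k$-deletion game} on a board $X$ is played with a shrinking set $D$ of \emph{live} elements, initially $D=X$. In round $0$ Enforcer deletes some elements from $D$. In each later round Avoider \emph{picks} one element of $D$, which is removed from $D$, and Enforcer deletes some further elements. Enforcer may delete as many elements as he likes, but $|D|$ must be divisible by $k$ at the end of every round. The game stops when $D$ is empty.

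Strategies on disjoint boards can be combined: Enforcer answers each pick on the board where it was made. The next lemma adapts the counting argument of \cite[Lemma 2.1]{FKN}, with the roles of the players exchanged.

\begin{lemma}\label{lem:transfer}
Suppose that $p+q$ divides $k$, and that in the $k$-deletion game on $X$ Enforcer can force the picked elements to contain a member of $\cF$. Then he wins the strict $(p,q)$ game $\cF$, moving first or second.
\end{lemma}

\begin{proof}
Enforcer imagines a play of the deletion game. He goes through the elements of each of Avoider's moves one by one. An element that is currently live is treated as a pick and answered in the imagined game, and any other element is ignored. In his real moves Enforcer claims free elements outside $D$ as long as there are any. After that he claims free elements of $D$, but continues to regard them as live. It suffices to show that $D$ is empty when the real game ends.

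Let $Y$ be the set of free elements and let $Z=D\setminus Y$. Avoider owns no live element, so $Z$ can grow only during Enforcer's real moves. There is a fixed $z\in\{0,\dots,p+q-1\}$ such that $|Y|\equiv-z\pmod{p+q}$ before every move of Avoider. We claim that $|Z|\le z$ at these times.

Initially $Z=\emptyset$. Consider a move of Enforcer that starts with $|Z|\le z$ and is followed by a move of Avoider. If it uses no live element, then $Z$ does not change. Otherwise $Y\subseteq D$ after the move, so $|Z|=|D|-|Y|\equiv z\pmod{p+q}$. Since $|Z|\le z+q$, we get $|Z|=z$. This proves the claim.

Before Avoider's last move we have $1\le|Y|\le p+q$, so $|Y|=p+q-z$ and $|D|\le|D\cap Y|+z\le p+q$. If $D\neq\emptyset$, then divisibility gives $|D|=p+q$, and hence $Y\subseteq D$. Avoider must then make a pick, after which divisibility gives $D=\emptyset$. Finally, if Avoider never moves, then $|X|\le q$ and $D$ is empty after round $0$.
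\end{proof}

\subsection{Keeping a graph locally sparse}

In the $(1,b)$ Maker-Breaker game $\cF$, Maker and Breaker alternately claim $1$ and $b$ free elements. Beck \cite{Beck82} proved that if $\sum_{F\in\cF}(1+b)^{-|F|}<1/(1+b)$, then Breaker, moving second, can prevent Maker from claiming a whole member of $\cF$. We need one standard consequence.

\begin{lemma}\label{lem:breaker}
Let $0<\eta<1$ be fixed and let $n$ be large. In the $(1,\lfloor\eta n\rfloor)$ game on $E(K_n)$, Breaker can ensure that every nonempty set $X$ of at most $\eta^2n/10$ vertices spans fewer than $2|X|$ of Maker's edges.
\end{lemma}

\begin{proof}
Sets of at most four vertices satisfy this automatically. Let $\cF$ consist of all sets of $2j$ edges spanned by some $j$ vertices, where $5\le j\le\eta^2n/10$. Beck's sum is at most
$$\sum_j\Big(\frac{en}{j}\Big)^j\Big(\frac{ej}{4}\Big)^{2j}(\eta n)^{-2j}\le\sum_j\Big(\frac{2j}{\eta^2n}\Big)^j=O(n^{-2}),$$
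so his criterion applies.
\end{proof}

\section{Small sets}\label{sec:small}

This section is devoted to the following statement.

\begin{theorem}\label{thm:block}
For every positive integer $C$ there are $\delta>0$ and $K_0$ such that the following holds for every $K\ge K_0$ and all sufficiently large $n$. Let $n/(2K)\le k\le n/K$, and let $U\subseteq V$ with $|U|\le n/100$. For each $v\in U$, let $B_v$ be a set of at least $n/4$ edges joining $v$ to $V\setminus U$. Then in the $k$-deletion game on $\binom U2\cup\bigcup_{v\in U}B_v$, Enforcer can force the picked edges to satisfy $|N[S]|\ge C|S|$ for every $S\subseteq U$ with $|S|\le\delta n$.
\end{theorem}

We use the constants
$$d=32C,\qquad L=10^4d,\qquad \Delta=2L(d+1),\qquad \eta=10^{-4}d^{-2},$$
$$\delta=\frac{\eta^2}{20d},\qquad \eps=\frac1{240\ln(2L)},\qquad K_0=10^7d^2,$$
and the parameters
$$g=2\Big\lfloor\frac{\ln n}{40\ln(2L)}\Big\rfloor,\qquad s=\lceil n^{3\eps}\rceil,\qquad \rho=\lceil n^{1-3\eps}\rceil,\qquad \sigma=d\rho,\qquad M=n^{1-\eps}.$$
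For large $n$ we have $2(2L)^g\le n^{0.1}$ and $2^{g/2}\ge n^{4\eps}$. Also $\sigma n=o(M^2)$. All congruences in this section are modulo $k$.

\subsection{Enforcer's strategy}

Enforcer will limit the degree of a vertex $w$ by deleting the edges at $w$ in $L$ portions. To define them, take a labeling $\lambda:V\times V\to\{L+1,\dots,2L\}$. A \emph{class} is a pair $(w,j)$ with $w\in V$ and $L<j\le2L$. Its \emph{members} are the vertices $u$ with $\lambda(u,w)=j$.

\begin{lemma}\label{lem:labels}
There is a labeling with the following properties for every $m\ge3L\ln n$.
\begin{enumerate}[(i)]
\item For every set $X$ of at most $m$ vertices, at most $3L\ln n$ classes have more than $4m/L$ members in $X$.
\item For every set $W$ of at most $dm$ classes, at most $3L\ln n$ vertices are members of more than $4dm/L$ classes of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the labels independently and uniformly. The number $e(X,W)$ of memberships between a vertex set $X$ and a set of classes $W$ is a sum of independent indicators, at most one for each pair $(u,w)$. Its mean is $\mu=|X||W|/L$. Thus $\mathbb E\, e^{e(X,W)}\le e^{2\mu}$ and $\Pr(e(X,W)\ge2\mu+t)\le e^{-t}$. There are at most $n^x(Ln)^y$ pairs with $|X|=x$ and $|W|=y$. By the union bound, some labeling satisfies
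$$e(X,W)\le2|X||W|/L+3(|X|+|W|)\ln n$$
for all $X$ and $W$. If $y$ classes are as in (i), then $4my/L\le2my/L+3(m+y)\ln n$. Since $3\ln n\le m/L$, this gives $y\le3L\ln n$. The proof of (ii) is the same, with $dm$ in place of $m$.
\end{proof}

Fix such a labeling. We now give the strategy. Subsection~\ref{sec:follow} shows that Enforcer can follow it, and Subsection~\ref{sec:win} shows that it wins.

\medskip\noindent{\bf Stages and boxes.}
Each vertex of $U$ passes through some of five stages, at its own pace. Let $U_i$ be the set of vertices currently in the $i$th stage; initially $U_1=U$. From now on $B_v$, the \emph{box} of $v$, is a changing set of live edges at $v$. The \emph{far end} of $vw\in B_v$ is $w$. A live edge with both ends in $U_1$ is \emph{inner}. Every live edge is inner or lies in exactly one box.

A pick belongs to the stage of the vertex whose box contained it, and picks of inner edges belong to Stage~I. When a vertex is declared \emph{finished}, its box is deleted and it is no longer in any stage. Write $e_i=\sum_{v\in U_i}|B_v|$.

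Each $v\in U_1\cup U_3\cup U_5$ carries an integer $x_v$, its \emph{deficit}, with
$$|B_v|+x_v\equiv0.$$
Removing an edge from $B_v$ raises $x_v$ by one, and adding an edge lowers it by one. To \emph{reset} $x_v$ to an integer $y$ means to delete fewer than $k$ edges of $B_v$ so that $|B_v|+y\equiv0$, and then to put $x_v=y$.

The game consists of a \emph{main phase}, divided into \emph{epochs}, and an \emph{endgame}. In a round of the main phase Enforcer first carries out those instructions of Stages I--IV that apply, in this order. He then checks whether the epoch is over. Lastly, unless the endgame has begun, he collects a \emph{levy}.

\medskip\noindent{\bf Stage I.}
Let $H$ be the graph of Stage~I picks. After such a pick $e$ has been added to $H$, Enforcer does the following.
\begin{enumerate}[(a)]
\item If $e$ came from a box, its far end is $w$, and $j=\deg_H(w)>L$, then he \emph{closes} the class $(w,j)$. That is, he deletes every edge $uw\in B_u$ with $u\in U_1$ and $\lambda(u,w)=j$.
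\item He deletes all inner edges, and all edges in the boxes of $U_1$, whose ends are at distance at most $g$ in $H$.
\item Let $a$ be the number of edges removed so far in this round, including $e$, and let $v$ be an end of $e$ in $U_1$. He resets $x_v$ to $x_v-a$.
\item Every $v\in U_1$ with $\deg_H(v)=d$ \emph{departs}: each inner edge $uv$ is moved into $B_u$, and $v$ enters Stage~II.
\end{enumerate}

\noindent{\bf Stage II.}
Enforcer imagines the game of Lemma~\ref{lem:breaker}. He treats each Stage~II pick as a move of Maker and answers it there as Breaker. A vertex is finished after $d$ Stage~II picks from its box. The \emph{load} of $v$ is its degree in Breaker's graph plus the number of edges deleted from $B_v$ under (c) below. In every round with a Stage~II pick or an entry into Stage~II, he then does the following.
\begin{enumerate}[(a)]
\item He moves every vertex of $U_2$ with load at least $n/50$ to Stage~III.
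\item He deletes Breaker's edges from the boxes of the vertices remaining in $U_2$.
\item He deletes fewer than $k$ edges from one of these boxes so that $e_2+\sigma|U_2|\equiv0$. (Nothing is needed if $U_2=\emptyset$.)
\end{enumerate}
By (b), every Stage~II pick is a legal move for Maker.

\medskip\noindent{\bf Stage III.}
When $v$ enters, Enforcer deletes from $B_v$ every edge whose far end was the far end of an earlier Stage~III pick, and then resets $x_v$ to $\sigma$. If $|U_3|\ge\rho$ after the entries of a round, he moves all of $U_3$ to Stage~IV.

After a Stage~III pick $vw\in B_v$, he deletes all edges with far end $w$ from the boxes of $U_3$. If $a$ edges were removed, including the pick, he resets $x_v$ to $x_v-a$. A vertex is finished after $d$ Stage~III picks from its box.

\medskip\noindent{\bf Stage IV.}
When $v$ enters, Enforcer deletes fewer than $k$ edges so that $|B_v|\equiv0$. After a Stage~IV pick he deletes $k-1$ edges from the boxes of $U_4$. Thus $e_4\equiv0$ after every round. The choice of these edges is specified in Subsection~\ref{sec:win}, and nothing before that depends on it.

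\medskip\noindent{\bf Epochs and levies.}
The first epoch begins in round $0$. Let $m$ be the value of $|U_1|$ when an epoch begins. The epoch ends as soon as $|U_1|\le0.99m$, and the next one begins in the same round, before the levy. If an epoch would begin with $m\le M$, then the endgame begins instead.

All vertices start out \emph{regular}. Immediately after a pick, a vertex $v\in U_1$ becomes \emph{irregular}, for good, in either of two cases:
\begin{itemize}
\item the pick came from $B_v$ and closes a class with more than $4m/L$ members in $U_1$;
\item the number of classes containing $v$ that are closed in the current epoch exceeds $4dm/L$.
\end{itemize}

At the beginning of the first epoch Enforcer resets every $x_v$ to $\lceil m/50\rceil$. At the beginning of a later epoch he \emph{raises} the deficit of every regular $v\in U_1$ to $\lceil m/50\rceil$, by deleting $\lceil m/50\rceil-x_v$ edges of $B_v$.

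The levy of a round is the number $z\in\{0,\dots,k-1\}$ with $z\equiv|D|$. Enforcer deletes $z$ edges one at a time, each from a box of $U_1$ that has so far lost the fewest edges to the levies of the current epoch.

\medskip\noindent{\bf The endgame and Stage V.}
When the endgame begins, Enforcer deletes all inner edges, moves $U_2\cup U_3$ to Stage~IV, and moves $U_1$ to Stage~V. Stage~IV continues as before.

Stage~V is divided into \emph{periods}. At the beginning of a period, with $m=|U_5|\ge1$, he resets every deficit in $U_5$ to $dm$. He then deletes fewer than $k$ edges from one box so that $e_5\equiv0$. Picks are answered as in Stage~III, with $U_5$ in place of $U_3$, and a vertex is finished after $d$ Stage~V picks from its box.

Suppose that $v$ has just been finished and $U_5\ne\emptyset$. If $|U_5|<dm^2/k$, a new period begins. Otherwise Enforcer \emph{passes on} the deficit of $v$: he deletes $x_v$ edges one at a time, each from the box of a vertex of $U_5$ whose deficit is currently smallest.

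\subsection{Following the strategy}\label{sec:follow}

The estimates of this subsection apply to the play up to the first instruction that Enforcer cannot carry out. Lemma~\ref{lem:boxes} will show that there is no such instruction.

\begin{lemma}\label{lem:H}
\begin{enumerate}[(i)]
\item The graph $H$ has maximum degree at most $2L$.
\item Rule (b) of Stage~I deletes at most $n^{0.2}$ edges in a round, and at most $n^{0.1}$ edges at any one vertex in the whole game.
\item Every nonempty set $X$ of fewer than $n^{4\eps}$ vertices spans fewer than $2|X|$ edges of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vertices of $U_1$ have degree at most $d\le L$ in $H$. If $w\notin U_1$, then any future Stage~I pick at $w$ is an edge $uw$ that already lies in $B_u$ for some $u\in U_1$. Such an edge is deleted at the latest when $\deg_H(w)$ reaches $\lambda(u,w)\le2L$. This gives (i).

Consequently every ball of radius $g$ in $H$ has at most $2(2L)^g\le n^{0.1}$ vertices. If a pick brings two vertices within distance $g$, then they lie in the balls around its two ends. This gives (ii).

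By rule (b), $H$ has no cycle of length at most $g+1$. A set $X$ spanning at least $2|X|$ edges contains a subgraph of minimum degree at least $3$. A ball of radius $g/2$ in this subgraph is a tree with at least $2^{g/2}\ge n^{4\eps}$ vertices. This gives (iii).
\end{proof}

The next lemma is where the inner edges are used.

\begin{lemma}\label{lem:levy}
Consider an epoch that begins with $|U_1|=m$.
\begin{enumerate}[(i)]
\item No box loses more than $m/1000$ edges to the levies of this epoch.
\item When the epoch ends, every regular $v\in U_1$ has $0\le x_v\le m/80$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first count irregular vertices. The epoch contains at most $dm$ Stage~I picks, because each raises the $H$-degree of a vertex of $U_1$. So at most $dm$ classes are closed in it, and no class is closed twice. By Lemma~\ref{lem:labels}, at most $6L\ln n$ vertices become irregular in the epoch. There are $O(\ln n)$ epochs, and hence $O(\ln^2n)$ irregular vertices in the whole game.

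Next we identify the levy. Let $I$ be the number of inner edges, and put
$$\Xi=\sigma|U_2|+\sum_{v\in U_3}x_v,\qquad \Lambda=\sum_{v\in U_1}x_v-I+\Xi .$$
The congruences kept in the four stages give $|D|\equiv-\Lambda$ just before and just after each levy. So if $\Lambda$ has dropped by $y\ge0$ since the end of the previous round, then the levy is congruent to $y$, and in particular it is at most $y$.

At a Stage~III pick we have $a\le|U_3|<\rho$, so deficits in Stage~III are at least $\sigma-d\rho=0$. The answer to such a pick preserves $\sum_{v\in U_3}x_v$, and a move from Stage~II to Stage~III preserves $\Xi$. Hence $\Xi$ is nonnegative, it grows by $\sigma$ at each departure, and otherwise it can only drop. Its drops over the whole game add up to at most $\sigma n=o(m^2)$.

In Stage~I, each of the $a$ removed edges raises $\Lambda$ by one, and the reset in (c) cancels this. Moving an inner edge into a box does not change $\Lambda$. Thus, in a round which does not begin an epoch, $\Lambda$ drops by
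\begin{equation}\label{eq:drop}
\sum_{v\text{ departs}}(x_v-\sigma)+(\text{the drops of $\Xi$ in this round}).
\end{equation}

We now prove (i) by induction on the rounds of the epoch. Assume that it holds for the levies collected so far, and let $v\in U_1$ be regular. Its deficit started at $\lceil m/50\rceil$. It has been lowered by at most $m/100+2$ through added edges, and by at most $d$ resets, each with $a\le4m/L+n^{0.2}+1$. It has been raised by at most $4dm/L=m/2500$ through closed classes, by at most $m/1000$ through levies, and by at most $n^{0.1}+d$ through rule (b) and picks. Since $m>M$, we obtain
\begin{equation}\label{eq:range}
\sigma\le m/200\le x_v\le m/40 .
\end{equation}

Call a round exceptional if it begins the epoch or if an irregular vertex departs in it. The levies of exceptional rounds add up to $O(k\ln^2n)=o(m^2)$. In any other round, \eqref{eq:drop} is nonnegative by \eqref{eq:range}, and so it bounds the levy. Fewer than $m/100$ vertices depart before the round in which the epoch ends. Hence the levies of the epoch, including the current one, add up to at most
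$$\frac m{100}\cdot\frac m{40}+o(m^2).$$
When a box loses its $t$th edge to them, more than $0.99m$ boxes have each lost at least $t-1$. Therefore $t\le m/3960+o(m)\le m/1000$, which completes the induction.

For (ii), the lower bound is in \eqref{eq:range}. At least $m/100$ vertices departed during the epoch. All but at most $d+n^{0.1}$ of the edges joining them to $v$ were still inner at the time of departure, and were moved into $B_v$. So
$$x_v\le\frac m{50}+\frac m{2500}+\frac m{1000}-\frac m{100}+o(m)\le\frac m{80},$$
as required.
\end{proof}

\begin{lemma}\label{lem:boxes}
Enforcer can follow the strategy, and $k$ divides $|D|$ after every round. Every vertex is eventually finished or enters Stage~IV. A vertex entering Stage~IV has at least $n/8$ edges in its box after the deletion made on entry.
\end{lemma}

\begin{proof}
We bound the number of edges that a box loses in each stage.

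\emph{Stage I.} An epoch with parameter $m$ is followed by one with parameter $m'\ge0.99m-2$. By Lemma~\ref{lem:levy}(ii), every raise is therefore well defined and deletes at most $\lceil m'/50\rceil$ edges. The parameters of all epochs add up to at most $100|U|\le n$. So raises cost a box at most $n/50+O(\ln n)$ edges, and levies cost it at most $n/1000$.

Closing a class deletes only edges whose far end has $H$-degree greater than $L$, and there are at most $2d|U|/L\le n/10^5$ such vertices. Rule (b) and picks cost $o(n)$ edges, and there are at most $d+1$ resets. The total is at most $n/40+(d+1)k$.

\emph{Stage II.} By the definition of the load, a box loses at most $n/50+k+d$ edges.

\emph{Stage III.} There are at most $dn$ Stage~II picks, so Breaker's graph has at most $d\eta n^2$ edges. Rule (c) of Stage~II is applied at most $(d+1)n$ times, and $k\le\eta n/2$. So the loads add up to at most $3d\eta n^2$, and at most $150d\eta n\le n/(50d)$ vertices ever enter Stage~III. There are thus at most $n/50$ Stage~III picks, and a box loses at most $n/50+(d+1)k$ edges in this stage.

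Including the entry into Stage~IV, these losses add up to at most $0.065n+(2d+4)k+d\le n/8$. So the boxes in Stages I--III always have at least $n/8\ge k$ edges, and all the prescribed deletions are possible. In the main phase the levy ensures $|D|\equiv0$. Also $D\ne\emptyset$ throughout that phase, so the endgame is reached.

\emph{Stage V.} Consider a period with parameter $m$. Deficits start at $dm$ or more, and each of the at most $d$ resets that follow picks from a given box has $a\le m$. Hence $x_u$ is always at least the number of edges that $B_u$ has lost in this period through passing on. In particular $x_u\ge0$.

After each round of the period $\sum_{u\in U_5}x_u$ has the same value, which is divisible by $k$ and is less than $dm^2+k$. Thus $e_5\equiv0$, and so $|D|=e_4+e_5\equiv0$. Passing on happens only when $|U_5|\ge\max\{1,dm^2/k\}$, and then the smallest deficit is less than $2k$. So a box loses at most $2k$ edges through passing on, and at most $2k$ more at the beginning of the period.

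The next period has parameter less than $dm^2/k\le mn^{-\eps/2}$, so there are at most $2/\eps$ periods. Adding the resets after picks and the edges sharing a far end with a pick, a box loses at most $(8/\eps+d)k+dM<n/16$ edges before it is finished. Hence all deletions are possible, and the game cannot stop while $U_5\neq\emptyset$.
\end{proof}

\subsection{Enforcer's win}\label{sec:win}

Stages II, III and V produce expansion directly, but a vertex in Stage~IV may receive no further edge at all. Enforcer has to make sure that this stage supplies neighbors to every set that does not already expand in $H$. The graph $H$ is still growing while he does so. We therefore need a way of guessing such a set that decides about each vertex when it departs.

Order the departures in time, breaking ties arbitrarily. When $v$ departs, let $A(v)$ consist of $v$ and its $d$ neighbors in $H$, and write $A(S)=\bigcup_{v\in S}A(v)$. Let $\Gamma$ be the graph on the departed vertices in which distinct $u$ and $v$ are adjacent if $A(u)\cap A(v)\ne\emptyset$. By Lemma~\ref{lem:H}(i), the maximum degree of $\Gamma$ is at most $\Delta$.

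Consider the following random procedure. It maintains a set $Q$ of \emph{marked} vertices and a subset $P\subseteq Q$, both initially empty. When $v$ departs, it acts as follows.
\begin{itemize}
\item If $v$ has a marked $\Gamma$-neighbor, then with probability $1/2$ it adds $v$ to both $Q$ and $P$.
\item Otherwise, with probability $1/n$, it marks $v$ and grows a \emph{seed} from $\{v\}$. To do so, it considers once each unmarked departed vertex that is $\Gamma$-adjacent to the current seed. With probability $1/2$ that vertex is marked and added to the seed. The growth stops when nothing is left to consider.
\end{itemize}
Let $\Omega$ be a finite probability space of coin sequences long enough for any run. For $\omega\in\Omega$, let $P_\omega$ be the set $P$ produced by $\omega$. Whether $v\in P_\omega$ is settled when $v$ departs. Enforcer does not toss the coins; he keeps track of all $\omega\in\Omega$ at once.

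\begin{lemma}\label{lem:guess}
Fix any complete play, and let $S$ be a set of departed vertices with $|A(S)|<d|S|/8$. Then $|S|\ge s$, and there is $P\subseteq S$ with $|P|\ge|S|/2$ and
$$\Pr(P_\omega=P)\ge2^{-(\Delta+1)|S|}.$$
\end{lemma}

\begin{proof}
Consider the following run. Every fair coin accepts its vertex if and only if that vertex is in $S$. A departing vertex $v$ with no marked neighbor starts a seed if and only if $v\in S$ and its component in $\Gamma$, restricted to the unmarked departed vertices of $S$, has at least $s$ vertices. The seed is then exactly this component. Let $P$ and $Q$ be the resulting sets, so $P\subseteq Q\subseteq S$.

Between departures, all components on the unmarked departed vertices of $S$ have fewer than $s$ vertices. So every seed has between $s$ and $\Delta s$ vertices.

Suppose that $u,v\in S\setminus P$ are adjacent in $\Gamma$ and that $u$ departed first. Then $u$ was unmarked when $v$ departed, since otherwise $v\in P$. So $u$ and $v$ end up in the same seed, or both stay unmarked. It follows that every component $R$ of $\Gamma[S\setminus P]$ has at most $\Delta s$ vertices.

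For such a component, $A(R)$ has at most $(d+1)\Delta s<n^{4\eps}$ vertices and spans at least $d|R|/2$ edges of $H$. Lemma~\ref{lem:H}(iii) gives $|A(R)|\ge d|R|/4$. The sets $A(R)$ of different components are disjoint, so
$$d|S\setminus P|/4\le|A(S)|<d|S|/8 .$$
Hence $|P|>|S|/2$. In particular at least one seed was grown, and so $|S|\ge s$.

It remains to bound the probability of this run. Charge each fair coin to a pair $(u,v)$, where $v$ is the vertex being decided and $u\in S$ is a marked neighbor that caused the toss. No pair is charged twice. Indeed, if $v$ departs after $u$ is marked, then the toss is at the departure of $v$; otherwise it is during the growth of the seed of $u$. So there are at most $\Delta|S|$ fair coins. The biased coin succeeds at most $|S|/s$ times and fails at most $n$ times, which contributes a factor of at least $n^{-|S|/s}(1-1/n)^n\ge2^{-|S|}$.
\end{proof}

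We can now complete the description of Stage~IV. Let $T_\omega$ be the set of far ends of the Stage~IV picks made so far from boxes of vertices in $P_\omega$. Call $vw\in B_v$, where $v\in U_4$, \emph{fresh for $\omega$} if $v\in P_\omega$ and $w\notin T_\omega$. Let $r_\omega$ count the edges that were fresh for $\omega$ when Enforcer deleted them in answer to a Stage~IV pick. Put
$$\phi_\omega=\Pr(\omega)\Big(1+\frac1{2k}\Big)^{r_\omega}2^{-|T_\omega|},\qquad\Phi=\sum_{\omega\in\Omega}\phi_\omega .$$
The \emph{weight} of an edge in a box of $U_4$ is the sum of $\phi_\omega$ over those $\omega$ for which it is fresh. After a Stage~IV pick, Enforcer makes his $k-1$ deletions one at a time, always choosing an edge of currently smallest weight.

\begin{lemma}\label{lem:four}
At the end of the game, every set $S$ of at most $\delta n$ vertices that entered Stage~IV satisfies $|N[S]|\ge d|S|/8$.
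\end{lemma}

\begin{proof}
Initially $\Phi=1$. Deleting an edge of weight $t$ raises $\Phi$ by $t/(2k)$ and lowers no weight. Picking an edge of weight $t$ lowers $\Phi$ by $t/2$. Apart from these events, neither $\Phi$ nor the weight of an edge already in Stage~IV changes.

Consider one of Enforcer's answers in Stage~IV. Suppose that there is a next Stage~IV pick, of weight $t$, and that no vertex enters Stage~IV in between. The picked edge was available throughout the answer, so each deleted edge had weight at most $t$. The answer and the pick together therefore do not increase $\Phi$.

Any other answer multiplies $\Phi$ by at most $(1+1/(2k))^{k}<2$. Vertices enter Stage~IV in at most $n/\rho+1\le s+1$ rounds, so there are at most $s+2$ such answers. Hence at the end of the game
\begin{equation}\label{eq:phi}
\Phi\le2^{s+2}.
\end{equation}

Suppose now that $S$ violates the lemma. Since $A(S)\subseteq N[S]$, Lemma~\ref{lem:guess} shows that $|S|\ge s$ and provides a set $P$. Let $\omega$ satisfy $P_\omega=P$. Then $T_\omega\subseteq N[S]$, so $|T_\omega|<d|S|/8\le n/16$.

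Each $v\in P$ entered Stage~IV with at least $n/8$ edges. Those whose far end is outside the final set $T_\omega$ were not picked, so they were deleted while fresh for $\omega$. Thus $r_\omega\ge|P|n/16\ge|S|n/32$. We have $(1+1/(2k))^{2k}\ge2$ and $n/k\ge K$. Summing over all such $\omega$ gives
$$\Phi\ge2^{(K/64-\Delta-1-d/8)|S|}\ge2^{4|S|}\ge 2^{4s},$$
which contradicts \eqref{eq:phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
By Lemma~\ref{lem:boxes}, the strategy is legal and splits $U$ into four parts: the vertices finished in Stages II, III and V, and those that entered Stage~IV. Every $S\subseteq U$ has at least a quarter of its vertices in one part, and $d/8=4C$. So it suffices to prove $|N[S]|\ge d|S|/8$ for each nonempty set $S$ of at most $\delta n$ vertices inside one part.

For Stage~IV this is Lemma~\ref{lem:four}. Within each of Stages III and V all picks have different far ends, so $|N[S]|\ge d|S|$. For Stage~II, let $X$ consist of $S$ and the far ends of the Stage~II picks from its boxes. Then $|X|\le(d+1)\delta n\le\eta^2n/10$, and $X$ spans at least $d|S|$ of Maker's edges. Lemma~\ref{lem:breaker} gives $|N[S]|\ge|X|>d|S|/2$.
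\end{proof}

\section{Large sets}\label{sec:large}

For sets of linear size, Theorem~\ref{thm:HKS} is strong enough.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r=200C$. Take $\delta$ and $K_0$ from Theorem~\ref{thm:block}, applied with $r(C+1)$ in place of $C$. We may assume that $\delta\le1/(2C)$. Put $K=\max\{K_0,60C/\delta\}$ and $c=1/K$. Given $p+q\le cn$, let $k$ be the largest multiple of $p+q$ not exceeding $n/K$. Then $k\ge n/(2K)$. By Lemma~\ref{lem:transfer}, it is enough to force a $C$-expander in the $k$-deletion game on $E(K_n)$.

Split $V$ into $r$ blocks, each of size at most $n/(100C)$. Place every edge $uv$ joining different blocks in one of $B_u$, $B_v$ and a set $E_0$, independently and uniformly at random. Call a pair $(X,Y)$ of disjoint vertex sets \emph{large} if $|X|\ge\delta n$ and $|Y|\ge n/(2C)$. There are at most $4^n$ large pairs, and each is joined by at least $\delta n^2/(4C)$ edges between different blocks. By Chernoff's inequality and the union bound, there is an outcome in which $|B_v|\ge n/4$ for all $v$, and every large pair is joined by at least $\delta n^2/(16C)$ edges of $E_0$. Fix such an outcome.

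Enforcer plays on $r+1$ disjoint boards. For each block $U$ he uses Theorem~\ref{thm:block} on $\binom U2\cup\bigcup_{v\in U}B_v$.

On $E_0$ he first deletes fewer than $k$ edges to make the size divisible by $k$, and then answers every pick with exactly $k-1$ deletions. This is a strict $(k-1,1)$ game in which he takes the role of the avoiding player. Its target sets are the sets of remaining edges of $E_0$ joining a large pair, and each has size at least $\delta n^2/(20C)$. We have
$$4^n\Big(1+\frac1{k-1}\Big)^{-\delta n^2/(20C)}\le4^n\,2^{-\delta Kn/(20C)}\le2^{-n}<\Big(1+\frac1{k-1}\Big)^{-(k-1)}.$$
By Theorem~\ref{thm:HKS} he can avoid deleting a whole target set. So every large pair is joined by a picked edge, which gives the second condition in the definition of a $C$-expander.

For the first condition, let $|X|<n/(2C)$. If $|X|\le\delta n$, then some block contains at least $|X|/r$ vertices of $X$, and Theorem~\ref{thm:block} gives $|N[X]|\ge(C+1)|X|$. If $|X|>\delta n$, then fewer than $n/(2C)$ vertices lie outside $N[X]$, and so $|N(X)|>n-n/C\ge n/2>C|X|$. Avoider's real graph contains the picked graph, so it is a $C$-expander too.
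\end{proof}

\section{Some applications}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:thresholds}]
By Theorems \ref{thm:main} and \ref{thm:DMMPS}, there is $c>0$ such that Enforcer forces a Hamilton cycle in the $(1,q)$ game for every $q\le\lceil cn\rceil$. For even $n$ this cycle contains a perfect matching. In the other direction, Avoider ends with at most $\lceil\binom n2/(q+1)\rceil$ edges. This is at most $n-1$ when $q\ge n/2$. It is at most $n/2-1$ when $n\ge4$ is even and $q\ge n+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:packing}]
Let $C_0\ge2$ be an integer for which Theorem~\ref{thm:DMMPS} holds, and put $C=(2t+2)C_0$. Enforcer forces a $C$-expander $G$. We show that $G-F$ is a $C_0$-expander whenever $F$ has maximum degree at most $2t$. Hamilton cycles can then be removed one after another.

If $|X|<n/(2C)$, then $|N_{G-F}(X)|\ge(C-2t)|X|\ge C_0|X|$. Otherwise choose $X'\subseteq X$ of size $\lceil n/(2C)\rceil$. Fewer than $n/(2C)$ vertices lie outside $N_G[X']$. So the number of vertices outside $N_{G-F}[X]$ is less than $n/(2C)+2t|X'|$, which is less than $n/(2C_0)$ for large $n$. This gives the second condition for $G-F$. It also gives $|N_{G-F}(X)|\ge n-n/C_0\ge C_0|X|$ whenever $n/(2C)\le|X|<n/(2C_0)$.
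\end{proof}

\section{Concluding remarks}\label{sec:conc}

We have shown that the strict Hamiltonicity and perfect matching games on $K_n$ have thresholds of the same order as the strict connectivity game. The constant $c$ given by the proof is tiny, and we have not determined the asymptotic value of any of the four thresholds. It would be interesting to know whether $f^-_{\cH_n}=(1+o(1))f^+_{\cH_n}$, and whether the Hamiltonicity threshold agrees asymptotically with that of the minimum degree two game.

The potential in Stage~IV is a sum over exponentially many runs of the guessing procedure. We do not know whether Enforcer has a polynomial time strategy that forces a Hamilton cycle at linear bias.

\end{document}
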